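\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{float}
\usepackage{fullpage}
\usepackage{hyperref}

\newcounter{intro}
\newtheorem{mainthm}[intro]{Main Theorem}
\newtheorem{ques}[intro]{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ww}{\mathfrak{w}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Br}{\mathrm{Br}^+}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\hy}{\widehat{y}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\title{Flexibility of Weaves and Realization of Cluster Seeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
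We prove that weaves of every Dynkin type of rank at least two are flexible. If a weave on a disk contains a half twist and has full monodromy, then every matching arc between trivalent vertices becomes a short I-cycle, with either sign, after weave equivalences. We deduce that every mutation sequence of a braid variety with full monodromy is realized by weave mutations, and that every cluster variable is a merodromy up to sign. We also prove a version on arbitrary surfaces, and we show that weave mutations produce infinitely many coordinate systems that are not clusters. The weaves we construct need not be free.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Weaves are colored graphs that Casals and Zaslow \cite{CZ} devised to draw Legendrian surfaces. They now exist in every Dynkin type and underlie the cluster structures on braid varieties \cite{CGGLSS}; see \cite{Cas} for a survey. The guiding picture is due to Casals and Weng \cite{CW} in type A, and Weng \cite{Weng} extended it to all types by means of weighted cycles. In this picture a weave is a seed, certain cycles on it are the vertices of the quiver, and the merodromies along dual cycles are the cluster variables.

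The difficulty lies in iterating mutations. A weave is mutated at a \emph{short I-cycle}, which is an edge joining two trivalent vertices. Cycles supported on trees can be shortened by weave equivalences \cite{CZ,CLSBW}, but after a few mutations the cycles overlap themselves, and it is not clear that one can continue. This is the problem of \emph{weave realizability}. For type A weaves, it was solved by Hughes \cite{Hug} for quivers of type D, and by An, Bae, and Lee \cite{ABL} for quivers of finite or affine type. Casals and Gao \cite{CG} found a Lagrangian filling for every seed of a positive braid closure, using disk surgeries in place of weaves. Their argument is four-dimensional and is specific to type A. In general type, the dictionary of \cite{Weng} is established for Demazure weaves, which account for finitely many seeds.

In this article we solve the realizability problem in all Dynkin types, under a mild hypothesis on monodromy. Each trivalent vertex carries a reflection in the Weyl group $W$. An arc between two trivalent vertices is \emph{matching} if their reflections agree along it, and a \emph{rooted} matching arc comes with a choice of sign for the common root. A weave is \emph{ample} if a reduced word for $w_0$ appears on consecutive external edges, and it has \emph{full monodromy} if its reflections generate $W$. Every short I-cycle is a rooted matching arc. Our first theorem is the converse.

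\begin{mainthm}[Theorem \ref{thm: flex}]
Let $\ww$ be an ample weave on a disk with full monodromy, of any Dynkin type of rank at least $2$. Every rooted matching arc on $\ww$ can be turned into a short I-cycle by weave equivalences.
\end{mainthm}

The obstacles to shortening an arc are the lines of the weave that cross it with the same root. We remove them one at a time, using a third trivalent vertex as a tool. The argument works on any surface, provided that the arc has a suitable third vertex, which we call a \emph{partner}. Since matching arcs are topological objects, they are easy to follow through a mutation.

\begin{mainthm}[Theorem \ref{thm: realize}]
Take an ample weave on any surface and any collection of rooted matching arcs with partners. Every mutation sequence of the associated $Y$-seed is realized by weave equivalences and weave mutations, with one weave mutation per step.
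\end{mainthm}

We then show that the mutable vertices of a Demazure seed are matching arcs. This extends the dictionary to the whole exchange graph (Table \ref{tab}).

\begin{mainthm}[Theorem \ref{thm: braid}]
Let $X(\beta)$ be a braid variety of any Dynkin type of rank at least $2$ whose Demazure weaves have full monodromy. Every seed of $X(\beta)$ is realized by a weave obtained from a Demazure weave by equivalences and mutations. In particular, every cluster variable is, up to sign, the merodromy of a weighted cycle.
\end{mainthm}

\begin{table}[H]
\centering
\begin{tabular}{|c|c|}\hline
\textbf{Arbitrary Seeds} & \textbf{Weaves of General Type}\\ \hline
Mutable vertices & Rooted matching arcs\\ \hline
Exchange matrix & Pairing between arcs\\ \hline
$\hy$-variables & Holonomies around arcs\\ \hline
Cluster variables & Merodromies of dual weighted cycles\\ \hline
Mutation & Equivalences, then one weave mutation\\ \hline
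\end{tabular}
\caption{The dictionary for arbitrary seeds.}\label{tab}
\end{table}

Because both signs of an arc can be shortened, the dictionary cannot be read backwards.

\begin{mainthm}[Theorem \ref{thm: exotic}]
Suppose in addition that $X(\beta)$ has a mutable variable. Then its Demazure weaves are mutation equivalent to infinitely many inequivalent weaves, even in finite cluster type. Among these are weaves whose merodromies are not the monomials of any open torus in $X(\beta)$.
\end{mainthm}

We should say plainly what is not proved. The type A works \cite{Hug,ABL,CG} produce embedded Lagrangian fillings. Our equivalences may create Reeb chords, so our weaves need not be free. Correspondingly, we identify an open subset of the flag moduli space with a dense open subset of the cluster torus, and not with the whole torus. We leave the following open.

\begin{ques}
In general Dynkin type, is every cluster torus of $X(\beta)$ the entire flag moduli space of a weave?
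\end{ques}

Section \ref{sec2} collects background on weaves, ribbons, and merodromies. Section \ref{sec3} proves the first two main theorems, and Section \ref{sec4} contains the applications. All Dynkin types are treated together.

\section{Preliminaries}\label{sec2}

\subsection{Weaves and Lines}
Let $G$ be a simply-connected simple complex group of rank at least $2$, with simple roots $\alpha_i$ and Weyl group $W$. Let $m_{ij}$ be the order of $s_is_j$; we call $i$ and $j$ \emph{adjacent} if $m_{ij}\geq 3$. We read words in the $s_i$ in the positive braid monoid $\Br$, and they act on roots through $W$. Let $S$ be a compact connected oriented surface with non-empty boundary.

A \emph{weave} $\ww$ on $S$ is an embedded graph whose edges are colored by the indices $i$ and may end on $\partial S$. Each vertex is either \emph{trivalent}, with three edges of one color, or a \emph{braid vertex}, with $2m_{ij}$ edges of alternating colors $i$ and $j$. We write $V$ for the set of trivalent vertices. Our constructions use only two of the weave equivalences of \cite{CZ,CGGLSS}.
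\begin{enumerate}
\item[(I)] Insert or delete two mutually inverse braid vertices on $m_{ij}$ parallel edges of alternating colors.
\item[(II)] If an edge joins a trivalent vertex to a braid vertex, push the trivalent vertex through to the opposite edge. The braid vertex is replaced by two, one on each trailing edge.
\end{enumerate}
A \emph{short I-cycle} is an edge joining two distinct trivalent vertices. The \emph{mutation} at such an edge contracts it and expands the resulting $4$-valent vertex in the other direction.

Place a copy of the weight lattice on each face, and glue the copies by $s_i$ across edges of color $i$. This defines a local system on $S\setminus V$, along which we transport roots and weights. A trivalent vertex of color $i$ has \emph{root} $\pm\alpha_i$ in each adjacent face. By an \emph{arc} we always mean an embedded path whose interior avoids $V$. An arc transverse to $\ww$ has a \emph{word} $s_{i_1}\cdots s_{i_n}$. The \emph{root of its $l$th letter} is $s_{i_1}\cdots s_{i_{l-1}}\alpha_{i_l}$, viewed in the face where the arc starts.

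A \emph{line} is a path of edges that continues to the opposite edge at each braid vertex.

\begin{lem}[Rewriting]\label{lem: rewrite}
Let $p$ be an arc with word $u$, and suppose $u=u'$ in $\Br$. After moves \textup{(I)} in a thin rectangle around the interior of $p$, the arc has word $u'$. Each line still crosses the rectangle monotonically between the same two points, and it meets $p$ in a letter with the same root as before.
\end{lem}
\begin{proof}
For one braid relation, apply (I) so that $p$ passes between the two new vertices. This reverses the order of the lines involved, and it also reverses the order of their roots. For several relations, repeat in nested rectangles.
\end{proof}

\subsection{Ribbons}
Let $\Delta\in\Br$ be the lift of $w_0$. We use the following facts from \cite{BS,Del}. The monoid $\Br$ embeds in the Artin group. Every reduced word is a prefix of a word for $\Delta$. Finally, $u\Delta=\Delta u^*$ for a diagram involution $*$, so $\Delta^2$ is central.

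An \emph{elementary ribbon} for $i$ is an alternating word $r=s_js_i\cdots$ with $m_{ij}-1$ letters. There is a unique $i'\in\{i,j\}$ such that
\[
s_ir=rs_{i'}\ \text{ in }\Br,\qquad r\alpha_{i'}=\alpha_i,
\]
and we say that $r$ goes from $i$ to $i'$. A \emph{ribbon} from $i$ to $k$ is a concatenation of elementary ribbons going from $i$ to $k$. The next lemma is a case of a result of Deodhar \cite{Deo}; see also \cite{BH}.

\begin{lem}\label{lem: ribbon}
If $g\in W$ and $g\alpha_k=\alpha_i$, then some reduced word for $g$ is a ribbon from $i$ to $k$.
\end{lem}
\begin{proof}
If $g\neq 1$, choose $j$ with $g^{-1}\alpha_j<0$; then $j\neq i$. Write $g=g_1g_2$, where $1\neq g_1\in\langle s_i,s_j\rangle$ and $g_2$ is minimal in its coset. The element $g_2^{-1}$ keeps the positive roots of $\{i,j\}$ positive, and it sends $g_1^{-1}\alpha_i$ to a simple root. Hence $g_1^{-1}\alpha_i$ is simple, which forces $g_1$ to be the elementary ribbon. Now apply induction to $g_2$.
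\end{proof}

On an oriented edge of color $i$, the \emph{natural root} is $\alpha_i$ in the face on the left. A path running just to the left of a line crosses an elementary ribbon at each braid vertex. Therefore the natural root is parallel along the line.

A \emph{finger} of color $j$ consists of a trivalent vertex of color $j$ whose three edges run off in parallel, surrounded by $n\geq 0$ nested U-turns of color $j$. It has $2n+3$ strands.

\begin{lem}\label{lem: transit}
Let $q$ be an arc that starts at the tip of a finger of color $j$ and whose word is an elementary ribbon $r$ for $j$. Equivalences near $q$ and the tip carry the tip to the far end of $q$. Afterwards, the line of the first letter of $r$ on the left of $q$ is joined by an embedded segment to the line of the last letter of $r$ on the right of $q$.
\end{lem}
\begin{proof}
Each U-turn passes through $r$ by (I). For the vertex, apply (I) to one of its edges and $r$, and then apply (II) at the nearer braid vertex. Now each strand of the finger crosses $r$ at one braid vertex. Each of these vertices reverses the order of the lines of $r$, and their number is odd.
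\end{proof}

\subsection{Flags, Holonomies, and Merodromies}\label{subsec: flags}
Fix a Borel subgroup $B=TU$ and homomorphisms $\varphi_i:\SL_2\to G$, and let $N$ be the normalizer of $T$. Put
\[
n_i(p)=\varphi_i\begin{pmatrix}0&-p^{-1}\\ p&0\end{pmatrix},\qquad \overline{s}_i=n_i(1).
\]
Then $n_i(p)\alpha_i^\vee(t)=n_i(pt)$ and $n_i(p)n_i(p')=\alpha_i^\vee(-p'/p)$.

A \emph{flag configuration} on $\ww$, over a field containing $\mathbb{C}$, is a $G$-local system with a flat flag on each face, such that flags separated by an edge of color $i$ are in relative position $s_i$. Locally choose decorations, that is, lifts of the flags to $G/U$. To a crossing from $xU$ to $yU$ we assign the unique $n\in N$ with $x^{-1}y\in UnU$. These elements multiply along reduced words, so their product around a braid vertex is $1$. We obtain a flat $N$-bundle on $S\setminus V$, a version of the abelianization of \cite{GMN}.

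If several flags pairwise differ in color $i$ only, we can decorate them by non-zero vectors $z_k$ in a plane. With $p_{kl}=\det(z_k,z_l)$, the crossing from the $k$th flag to the $l$th has holonomy $n_i(p_{kl})$. The holonomy around a trivalent vertex is therefore
\begin{equation}\label{eq: triple}
n_i(p_{12})\,n_i(p_{23})\,n_i(p_{31})=n_i(p_{12}p_{13}/p_{23}).
\end{equation}
We call a flat $N$-bundle on $S\setminus V$ \emph{admissible} if it induces the local system of weight lattices and has holonomy of the form $n_i(p)$ around each trivalent vertex of color $i$. Such bundles always exist, since $\partial S\neq\emptyset$.

A \emph{weighted cycle} $\eta$ is a $1$-chain in $S\setminus V$ with coefficients in the local system of weight lattices, whose boundary lies in $\partial S\setminus\ww$. Fix decorations along $\partial S$. If $\eta$ crosses an edge with holonomy $\overline{s}_ih$ and has weight $\mu$ after the crossing, the crossing contributes $h^\mu$. The product of these contributions is the \emph{merodromy} $M^\eta$ of \cite{Weng}. We only consider it up to sign, so we do not need the edge orientations used there. The $\overline{s}_i$ split $N\to W$ modulo the $2$-torsion of $T$. Hence $\pm M^\eta$ depends only on the homology class of $\eta$ and on the $N$-bundle with its boundary trivialization.

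Every elementary weave equivalence in \cite{CZ,CGGLSS} is supported in a disk with at most one trivalent vertex, and it induces an isomorphism between the spaces of flag configurations. There is a homeomorphism of this disk that fixes the boundary and matches the trivalent vertices, and it is unique up to isotopy. We use it to transport arcs and weighted cycles. A flat bundle on a disk with at most one puncture is determined by its restriction to the boundary. So this transport preserves the $N$-bundle and all merodromies.

\section{Matching Arcs and Short I-Cycles}\label{sec3}

\subsection{Definition of Matching Arcs}

\begin{defn}
An arc $a$ between two distinct trivalent vertices is \emph{matching} if their roots $\pm\alpha$ agree under transport along $a$. A \emph{rooted matching arc} is an oriented matching arc with a choice of $\alpha$, taken up to isotopy in $S\setminus V$ and up to reversing both the orientation and $\alpha$. Negating $\alpha$ alone gives the rooted arc $-a$. A line between two trivalent vertices, and in particular a short I-cycle, is rooted by its natural root.
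\end{defn}

\begin{defn}
Two roots $\alpha$ and $\gamma$ are \emph{linked} if $(\pm\alpha,\pm\gamma)$ is $W$-conjugate to $(\pm\alpha_i,\pm\alpha_j)$ for some adjacent $i$ and $j$. A \emph{partner} of a matching arc $a$ is an arc from an interior point of $a$ to a third trivalent vertex, otherwise disjoint from $a$, along which the root of that vertex is linked to the root of $a$.
\end{defn}

Sliding the foot of a partner around an endpoint of $a$ replaces its root $\gamma$ by $s_\alpha\gamma$, which is still linked to $\alpha$. So the foot may be placed anywhere on either side of $a$.

\begin{lem}\label{lem: partner}
On a disk with full monodromy, every matching arc has a partner.
\end{lem}
\begin{proof}
Join a point of $a$, on one side, to the remaining trivalent vertices by disjoint arcs. Let $\gamma_1,\dots,\gamma_s$ be their roots. The reflections in $\alpha$ and the $\gamma_l$ generate $W$, so some $\gamma_l$ is neither orthogonal nor proportional to $\alpha$. The roots in the plane of $\alpha$ and $\gamma_l$ form a parabolic subsystem. If it has type $\mathrm{A}_2$ or $\mathrm{B}_2$, or if the two lengths differ, then $\alpha$ and one of $\pm\gamma_l$ form a base, and we are done.

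This leaves type $\mathrm{G}_2$, with every $\gamma_{l'}$ of the other length orthogonal to $\alpha$. Such a $\gamma_{l'}$ must occur, because the reflections generate $W$. Leading its arc around the $l$th vertex gives the root $s_{\gamma_l}\gamma_{l'}$. This root has the other length and is not orthogonal to $\alpha$.
\end{proof}

\subsection{Straightening Arcs}
From now until Theorem \ref{thm: flex}, the weave is ample and $Z$ denotes a closed disk in the interior of $S$ that we wish to leave untouched. Equivalences and mutations preserve ampleness, since they do not change external edges.

\begin{lem}\label{lem: supply}
Let $x\in\partial Z$ lie in a face, and let $d$ be a reduced word. After moves \textup{(I)} outside $Z$, there is an arc with word $d$ that starts at $x$ and is otherwise disjoint from $Z$.
\end{lem}
\begin{proof}
Run an arc from $x$ to a collar of $\partial S$, and then along $\partial S$ across the edges that spell $\Delta$. Its word is $u\Delta=\Delta u^*$ for some $u$. Rewrite this word so that it begins with $d$, and take an initial segment.
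\end{proof}

\begin{lem}\label{lem: straighten}
Let $p$ be an arc from $x\in\partial Z$ to a trivalent vertex $w$, otherwise disjoint from $Z$. Suppose that the root of $w$, transported to $x$, is $\pm\alpha_j$. After equivalences and an isotopy of $p$ outside $Z$, the vertex $w$ has color $j$ and $p$ has word $s_j^n$ for some $n\geq0$.
\end{lem}
\begin{proof}
Let $k$ be the color of $w$, let $u$ be the word of $p$, and let $g\in W$ be the image of $u$. Turning the end of $p$ around $w$ appends $s_k$ to $u$, so we may assume $g\alpha_k=\alpha_j$. By Lemma \ref{lem: ribbon}, $g$ has a reduced word $r$ that is a ribbon from $j$ to $k$.

Call a letter of $u$ \emph{descending} if it shortens the product in $W$ of the letters before it. Inverting all descending letters gives an element of the Artin group equal to $r$.

For each descending letter $s$, write $\Delta=sd$. Apply Lemma \ref{lem: supply} to a neighborhood of $Z\cup p$, at a point just after this letter. Isotope $p$ out along the new arc and back. This replaces $s$ by
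\[
s\,d\,d^{\rev}=\Delta^2s^{-1}.
\]
If there are $l$ descending letters, the word of $p$ now equals $\Delta^{2l}r$ in $\Br$.

Write $\Delta=s_jd_j$. Then $d_j\alpha_{j^*}=\alpha_j$, so we may take $d_j$ to be a ribbon from $j$ to $j^*$, and $\Delta^2=s_j^2d_jd_{j^*}$. We can therefore rewrite the word of $p$ as $s_j^{2l}$ followed by a ribbon from $j$ to $k$. By Lemma \ref{lem: transit}, we pull $w$ back along $p$ through this ribbon, one elementary piece at a time.
\end{proof}

\subsection{Joining Two Edges}
Reconnecting two neighboring edges of the same color is not a weave equivalence. The next proposition achieves one half of such a reconnection by equivalences. It is the key step of the paper.

\begin{prop}\label{prop: cap}
Let $c\subset\partial Z$ be an interval between two consecutive crossings with $\ww$, both of color $i$. Let $p$ be an arc from an interior point of $c$ to a trivalent vertex $w$, otherwise disjoint from $Z$, along which the root $\gamma$ of $w$ is linked to $\alpha_i$. After equivalences outside $Z$, the two endpoints of $c$ are joined outside $Z$ by an embedded segment $L$ of a line. Moreover, $L\cup c$ bounds a disk outside $Z$ that contains no trivalent vertex.
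\end{prop}

\begin{proof}
Let $E_+$ and $E_-$ be the lines leaving $Z$ at the endpoints of $c$.

\emph{Step 1: we may assume that $\pm\gamma$ is simple.} Choose $g\in W$ and adjacent $i',j$ with $g\alpha_{i'}=\alpha_i$ and $g\alpha_j=\pm\gamma$. The first sign can be arranged using the longest element of $\langle s_{i'},s_j\rangle$. Let $d$ be a reduced word for $g$, so that $s_id=ds_{i'}$ in $\Br$.

By Lemma \ref{lem: supply} there is an arc with word $d$ that starts on $c$ and is otherwise disjoint from $Z\cup p$. Let $Z'$ be a thin neighborhood of the union of $Z$ with this arc. Slide the foot of $p$ along $\partial Z'$ to the far end of the arc, where the root of $w$ is $\pm\alpha_j$.

From $E_+$ to $E_-$ inclusive, $\partial Z'$ has word $s_id\cdot d^{\rev}s_i$. Rewrite the two halves to obtain $ds_{i'}\cdot s_{i'}d^{\rev}$. Inside $Z'$, the lines $E_\pm$ now run disjointly to the two letters $s_{i'}$, which lie on either side of the foot of $p$. There are no trivalent vertices in $Z'\setminus Z$, so it suffices to prove the proposition for $Z'$. From now on $\gamma=\pm\alpha_j$, with $j$ adjacent to $i$.

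\emph{Step 2: a standard position.} Straighten $p$ by Lemma \ref{lem: straighten}. Then pull $w$ along $p$ toward $c$ by an ambient isotopy, which creates a finger of color $j$. Let $r=s_ir'$ be the elementary ribbon for $j$ in the colors $i,j$. Here $r'=s_j\cdots$ has $m_{ij}-2\geq1$ letters. By Lemma \ref{lem: supply}, we can bring edges spelling $r'$ to the outer side of $E_-$.

We obtain a rectangle $R$, attached to $Z$ along its west side, as on the left of Figure \ref{fig: cap}. A vertical segment $\sigma$ to the east of the tip of the finger has, from north to south, the word
\begin{equation}\label{eq: slice}
s_i\cdot s_j^{2n+3}\cdot s_ir'.
\end{equation}
The two displayed letters $s_i$ lie on $E_+$ and $E_-$.

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=0.9,baseline=0]
\draw[gray] (0,-2) rectangle (5,2);
\draw[very thick] (0,-1)--node[left]{$c$}(0,1);
\draw[blue] (0,1)--(5,1) node[right]{$E_+$};
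\draw[blue] (0,-1)--(5,-1) node[right]{$E_-$};
\draw[red] (1.2,0)--(5,0);
\draw[red] (1.2,0) to[out=70,in=180] (1.8,0.3)--(5,0.3);
\draw[red] (1.2,0) to[out=-70,in=180] (1.8,-0.3)--(5,-0.3);
\fill[red] (1.2,0) circle (2pt) node[left]{$w$};
\draw[red] (2.2,-2) to[out=90,in=180] (2.7,-1.5)--(5,-1.5) node[right]{$r'$};
\draw[dashed,->] (3.5,1.5) node[above]{$\sigma$}--(3.5,-1.9);
\end{tikzpicture}\hspace{1cm}
\begin{tikzpicture}[scale=0.9,baseline=0]
\draw[gray] (0,-2) rectangle (5,2);
\fill[gray!15] (2.6,-1.7) rectangle (4.4,1.2);
\draw[very thick] (0,-1)--node[left]{$c$}(0,1);
\draw[dashed,->,rounded corners] (1.2,0) node[below]{$q$}--(1.2,1.6)--(3.5,1.6)--(3.5,0.4);
\draw[very thick,blue,rounded corners] (0,1)--(1.0,1)--(1.0,1.78)--(3.3,1.45)--(3.3,0.7)--(2.6,-1)--(0,-1);
\node[blue] at (1.4,-1.3) {$L$};
\fill[red] (3.5,0.25) circle (2pt) node[right]{$w$};
\draw[dotted] (3.5,0.25)--(3.5,-2);
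\end{tikzpicture}
\caption{Left: the standard position, with $n=0$. Right: the arc $q$ and the final line $L$. The rewriting takes place in the shaded strip, and all other lines are omitted.}\label{fig: cap}
\end{figure}

\emph{Step 3: bringing $E_-$ across the finger.} Let $\Delta_{ij}=s_jr=rs_{j'}$ be the half twist in the colors $i,j$. The word \eqref{eq: slice} equals $s_i\Delta_{ij}s_{j'}^{2n+2}$, so it has $\Delta_{ij}$ as a left factor. Rewrite it along $\sigma$ so that it begins with $r'$.

We claim that the last letter of this prefix lies on $E_-$. The roots of the reduced word $rs_{j'}$ are $\alpha_i,\dots,s_j\alpha_i,\alpha_j$. So the last letter of $r=s_ir'$ has root $s_j\alpha_i$, and the last letter of $r'$ has root $s_is_j\alpha_i$.

In \eqref{eq: slice}, the letter on $E_-$ has root $s_is_j\alpha_i$, because $2n+3$ is odd. No other letter has a proportional root. For $E_+$ this holds because $s_j\alpha_i\neq\pm\alpha_i$. For the remaining letters it holds because $s_jr$ is reduced. Lemma \ref{lem: rewrite} now gives the claim.

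\emph{Step 4: reconnecting.} Let $q$ start at the tip of the finger, go north across $E_+$, go east to the top of $\sigma$, and go south along $\sigma$ across the prefix $r'$. Its word is $s_ir'=r$. Push the finger along $q$ by Lemma \ref{lem: transit}. This joins $E_+$ on the left of $q$ to $E_-$ on the right of $q$. Since $q$ heads north at $E_+$ and south at $E_-$, both of these are the western parts.

We obtain a segment $L$ of a line. It follows $E_+$ from $c$ to $q$, runs through the neighborhood of $q$, and follows $E_-$ from $\sigma$ back to $c$. These three pieces are embedded and meet only at their ends, so $L$ is embedded. The only trivalent vertex in $R$ is $w$. The rest of $\sigma$ joins $w$ to the south side of $R$ without meeting $L$. Hence $w$ lies outside the disk bounded by $L\cup c$.
\end{proof}

\begin{rmk}
For $\SL_3$ and $n=0$, the rewriting in Step 3 is $s_1s_2^3s_1s_2=s_2s_1s_2^2s_1^2$. The root $\alpha_2$ belongs to the fifth letter on the left and to the first letter on the right.
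\end{rmk}

\subsection{Flexibility}

\begin{thm}\label{thm: flex}
Let $a$ be a rooted matching arc with a partner on an ample weave. Then a sequence of moves \textup{(I)} and \textup{(II)} turns $a$ into a short I-cycle with its natural root. On a disk with full monodromy, this holds for every rooted matching arc.
\end{thm}
\begin{proof}
Let $a$ go from $v$ to $v'$, and let $i$ be the color of $v$. By Lemma \ref{lem: straighten}, applied with a small disk around $v$, we may assume that $v'$ has color $i$ and that $a$ has word $s_i^n$. We argue by induction on $n$. Let $Z$ be a thin disk neighborhood of $a$. Partners persist under equivalences, and the foot of a partner can be placed anywhere on $\partial Z$.

Suppose $n>0$. On the right side of $a$, let $c\subset\partial Z$ be the interval between an edge of $v$ and the first edge $e$ that crosses $a$. Proposition \ref{prop: cap} gives an embedded segment of a line from $v$ to the point $a\cap e$. Push $v$ along this segment by moves (II). The segment visits each braid vertex at most once, so no push disturbs the part of it that lies ahead.

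The segment and the initial part of $a$ bound a disk with no trivalent vertex in its interior. So $a$ is transported to its own remaining part, whose word is $s_i^{n-1}$.

Suppose $n=0$, so that $a$ lies in a single face $F$. On either side of $a$, let $c$ be the interval between an edge of $v$ and an edge of $v'$. Proposition \ref{prop: cap} gives an embedded line from $v$ to $v'$ that is isotopic to $a$. If we work on the right of $a$, then $F$ is on the left of this line, and its natural root in $F$ is $\alpha_i$. If we work on the left, it is $-\alpha_i$. Choose the side that gives the root of $a$, and push $v$ along the line until no braid vertex remains on it.

The last assertion follows from Lemma \ref{lem: partner}.
\end{proof}

\begin{rmk}\label{rmk: interior}
It is enough to have an arc with word $\Delta$ anywhere in $S$. Indeed, isotope $a$ and its partner off that arc, and cut $S$ open along it.
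\end{rmk}

\subsection{Mutations}
Let $a$ be a rooted matching arc with root $\alpha$. For a weighted cycle $\eta$, put
\[
\ip{a}{\eta}=\sum\pm\ip{\alpha^\vee}{\mu}.
\]
The sum runs over the crossings of $\eta$ with $a$, the weight of $\eta$ at the crossing is $\mu$, and the sign is $+$ when $\eta$ crosses from right to left.

Let $\ell_a$ be the counterclockwise boundary of a thin disk around $a$, based on the left of $a$ and carrying the weight $\alpha$ there. In an admissible bundle, the holonomy of $\ell_a$ is a product of two lifts of $s_\alpha$ in the root $\SL_2$. It therefore equals $\alpha^\vee(-X_a)$ for a unique scalar $X_a$. We have $X_{-a}=X_a^{-1}$ and $M^{\ell_a}=\pm X_a^2$.

For two rooted matching arcs, put $\ip{a}{b}=\frac12\ip{a}{\ell_b}$. Relative to $V$, the cycle $\ell_a$ is homologous to $a$ with weight $-2\alpha$. So $(\alpha,\alpha)\ip{a}{b}$ is a universal multiple of the intersection number of $\ell_a$ and $\ell_b$, formed with the invariant inner product. Hence this pairing is skew-symmetrizable.

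The \emph{twist by $t$ along $a$} of an admissible bundle inserts $\alpha^\vee(t)$ into the holonomy of every path that crosses $a$ from right to left. The result is admissible, and the twist acts by
\begin{equation}\label{eq: twist}
M^\eta\longmapsto t^{\ip{a}{\eta}}M^\eta,\qquad X_b\longmapsto t^{\ip{a}{b}}X_b.
\end{equation}
The second formula has no sign ambiguity, because the holonomy of $\ell_b$ is multiplied by the value at $t$ of a cocharacter.

Now let $a$ be a short I-cycle, let $\ww'$ be the mutated weave, and let $a'$ be its new edge. Let $\rho_+$ and $\rho_-$ be the homeomorphisms supported near $a$ that turn $a$ onto $a'$ by a counterclockwise and a clockwise quarter turn, respectively. The next lemma is a form of the mutation formulas in \cite{CZ,Weng}.

\begin{lem}\label{lem: flip}
We have $\rho_\pm(a)=-a'$ as rooted arcs. A flag configuration on $\ww$ is also one on $\ww'$ if and only if $X_a\neq-1$. In that case, the pullback of the new $N$-bundle by $\rho_\pm$ is the twist of the old one by $(1+X_a^{\pm1})^{-1}$ along $a$. Moreover, for all rooted matching arcs $b$ and $b'$,
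\begin{equation}\label{eq: PL}
\ip{\rho_\pm b}{\rho_\mp b'}=\ip{b}{b'}\pm\ip{b}{a}\ip{a}{b'}.
\end{equation}
\end{lem}
\begin{proof}
Draw $a$, of color $i$, from west to east. Number the north, west, south, and east faces $1,2,3,4$. The root of $a$ is $\alpha_i$ in face $1$, and hence $-\alpha_i$ in faces $2$ and $4$. This proves the first claim.

Base all loops in face $1$. By \eqref{eq: triple}, the holonomies around the west and east vertices are $n_i(c)$ and $n_i(c')$, where
\[
c=\frac{p_{12}p_{13}}{p_{23}},\qquad c'=\frac{p_{13}p_{14}}{p_{34}},\qquad X_a=\frac{c'}{c}=\frac{p_{14}p_{23}}{p_{12}p_{34}}.
\]
The Pl\"ucker relation reads
\begin{equation}\label{eq: plucker}
p_{13}p_{24}=p_{12}p_{34}(1+X_a),
\end{equation}
so flags $2$ and $4$ differ exactly when $X_a\neq-1$. The holonomy around the north vertex of $\ww'$ is $n_i(c'')$, where
\[
c''=\frac{p_{12}p_{14}}{p_{24}}=\frac{c'}{1+X_a}=\frac{c}{1+X_a^{-1}}.
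\]
The north vertex comes from the east vertex under $\rho_+$ and from the west vertex under $\rho_-$. A twist by $t$ multiplies both $c$ and $c'$ by $t$. A bundle on the twice-punctured disk is determined by its restriction to the boundary together with either of these two holonomies. This proves the claim about twists.

Let $h=\rho_+^{-1}\rho_-$. For any admissible bundle, pullback by $h$ replaces $c$ by $c'$, so it is the twist by $X_a$. Thus $X_{h^{\pm1}b'}=X_{b'}X_a^{\pm\ip{a}{b'}}$. Twisting along $b$ and comparing exponents gives \eqref{eq: PL}.
\end{proof}

To rooted matching arcs $a_1,\dots,a_n$ and a flag configuration we attach the \emph{$Y$-seed} with matrix $b_{ij}=\ip{a_i}{a_j}$ and variables $X_j=X_{a_j}$. Write $[z]_+=\max(z,0)$. Recall from \cite{FZ} that mutation at $k$ negates row and column $k$, inverts $X_k$, and for $i,j\neq k$ sets
\[
b'_{ij}=b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+,\qquad X'_j=X_jX_k^{[b_{kj}]_+}(1+X_k)^{-b_{kj}}.
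\]

\begin{prop}\label{prop: Y}
Suppose that $a_k$ is a short I-cycle and $X_k\neq-1$. Mutate the weave at $a_k$, and let $a_k'$ be the new edge. For $j\neq k$, put $a'_j=\rho_+(a_j)$ if $b_{jk}\geq0$, and $a'_j=\rho_-(a_j)$ otherwise. Then the $Y$-seed of the arcs $a'_j$ is the mutation at $k$ of the old $Y$-seed.
\end{prop}
\begin{proof}
By Lemma \ref{lem: flip} and \eqref{eq: twist}, the variable of $\rho_\pm(a_j)$ is $X_j(1+X_k^{\pm1})^{-b_{kj}}$. For our choice of sign this is $X'_j$, since $b_{jk}$ and $b_{kj}$ have opposite signs.

If $a_i$ and $a_j$ receive the same sign, then their pairing is unchanged. In this case $b_{ik}b_{kj}\leq0$, so also $b'_{ij}=b_{ij}$. If they receive different signs, then \eqref{eq: PL} gives $b'_{ij}$. The statements about the index $k$ follow from $a'_k=-\rho_\pm(a_k)$.
\end{proof}

\begin{thm}\label{thm: realize}
Let $a_1,\dots,a_n$ be rooted matching arcs with partners on an ample weave $\ww_0$ on $S$, and let $k_1,\dots,k_l$ be any sequence of indices. There are weaves $\ww_1,\dots,\ww_l$, each with $n$ rooted matching arcs with partners, such that:
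\begin{enumerate}
\item $\ww_t$ is obtained from $\ww_{t-1}$ by equivalences that make the $k_t$th arc a short I-cycle, followed by the mutation at that edge;
\item the matrix of $\ww_t$ is the mutation at $k_t$ of the matrix of $\ww_{t-1}$;
\item the same holds for the variables $X_j$, for every flag configuration at which no factor $1+X_{k_t}$ vanishes.
\end{enumerate}
\end{thm}
\begin{proof}
Alternate Theorem \ref{thm: flex} and Proposition \ref{prop: Y}. The matrix part of that proposition does not use flags. Each new arc is, up to sign, the image of an old one under a homeomorphism that preserves the local system of roots. So it again has a partner.
\end{proof}

\section{Applications}\label{sec4}

\subsection{Cluster Theory}
Let $(x_i,b_{ij})$ be a seed of geometric type in a field $K\supset\mathbb{C}$. For a mutable index $j$, put $\hy_j=\prod_ix_i^{b_{ij}}$. Negating all columns in one connected component of the mutable quiver commutes with mutation and changes no cluster. We identify seeds that differ in this way.

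\begin{defn}
A weave with a flag configuration and boundary decorations over $K$ \emph{realizes} the seed if there are rooted matching arcs $a_j$, one for each mutable $j$, such that:
\begin{enumerate}
\item[(R1)] every merodromy $M^\eta$ is a constant times a Laurent monomial in the $x_i$, and its degree in each mutable $x_j$ is $\ip{a_j}{\eta}$;
\item[(R2)] every $x_i$ is a merodromy up to sign;
\item[(R3)] $X_{a_j}=\hy_j$ for each mutable $j$.
\end{enumerate}
\end{defn}

Taking $\eta=\ell_{a_j}$ in (R1) gives $b_{ij}=\ip{a_i}{a_j}$ for mutable $i$ and $j$. Realizations are preserved by weave equivalences.

\begin{lem}\label{lem: A}
If $\ww$ realizes a seed and $a_k$ is a short I-cycle, then the mutated weave realizes the seed mutated at $k$.
\end{lem}
\begin{proof}
Use the arcs of Proposition \ref{prop: Y}, which satisfy (R3). By Lemma \ref{lem: flip}, $M^{\rho_\pm\eta}$ is obtained from $M^\eta$ by the substitution
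\[
x_k\longmapsto\frac{x_k}{1+\hy_k^{\,\pm1}}=\frac{1}{x'_k}\prod_ix_i^{[\mp b_{ik}]_+}.
\]
This substitution is a bijection from the old Laurent monomials to the new ones. Merodromy is multiplicative in $\eta$, so (R2) follows.

The degree of $M^{\rho_\pm\eta}$ in $x'_k$ is $-\ip{a_k}{\eta}=\ip{a'_k}{\rho_\pm\eta}$. For mutable $j\neq k$, take the sign used to define $a'_j$. Then $[\mp b_{jk}]_+=0$, so the degree in $x_j$ is $\ip{a_j}{\eta}=\ip{a'_j}{\rho_\pm\eta}$. This is (R1).
\end{proof}

\subsection{Demazure Weaves}
Let $\beta=s_{i_1}\cdots s_{i_\ell}$ have Demazure product $\delta(\beta)=w_0$. The \emph{braid variety} $X(\beta)$ consists of the sequences of flags $B_0=B,B_1,\dots,B_\ell=w_0B$ with consecutive relative positions $s_{i_1},\dots,s_{i_\ell}$. Every braid variety is isomorphic to one of this form, and it is smooth, affine, and irreducible.

A \emph{Demazure weave} reduces $\beta$, from top to bottom, to a word for $\Delta$ by braid moves and merges $s_is_i\to s_i$. Such a weave is ample. For any weave $\ww$ with the same boundary, let $\cM(\ww)$ be the space of flag configurations with $B_0=B$ and $B_\ell=w_0B$. It maps to $X(\beta)$. We use the following results of \cite[Theorem 1.1 and Sections 4--6, 8]{CGGLSS}.

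\begin{enumerate}
\item[(B1)] For a Demazure weave, $\cM(\ww)$ is an open torus $T_\ww\subset X(\beta)$. It is the cluster torus of a seed whose cluster algebra and upper cluster algebra both equal $\mathbb{C}[X(\beta)]$. The exchange matrix has really full rank; see also \cite{GLSB}.
\item[(B2)] Any two Demazure weaves with the same boundary are related, through Demazure weaves, by equivalences and mutations. Equivalences preserve the seed, and a weave mutation mutates it.
\item[(B3)] The cluster variables $x_v$ are indexed by the trivalent vertices. For suitable decorations, the holonomy from left to right across an edge $e$ of color $i$ is $n_i(u_e)$. Here $u_e$ is a monomial in the variables of the vertices above $e$, of degree $1$ in $x_v$ when $e$ is the edge leaving $v$ downward.
\end{enumerate}

We always use boundary decorations that are regular on $X(\beta)$; along the top and the two sides we take those of (B3). Then (R2) holds for Demazure weaves, as observed in \cite[Section 4.2]{Weng}. Indeed, a horizontal chain just below $v$, with a suitable weight, has merodromy $\pm x_v$ times a Laurent monomial in higher variables.

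Let $T_j$ be the tori adjacent to $T_\ww$. By (B1) and the upper bound theorem of \cite{BFZ}, the union of $T_\ww$ and the $T_j$ has the same regular functions as $X(\beta)$. So its complement has codimension at least $2$. By really full rank, each $\hy_j$ is a primitive monomial. Hence the irreducible components of $X(\beta)\setminus T_\ww$ are the closures $D_j$ of the hypersurfaces $\{\hy_j=-1\}\subset T_j$, and $\ord_{D_j}x_i=\delta_{ij}$. Furthermore, the group
\[
U_{D_j}=\{f\in\mathbb{C}[T_\ww]^\times : f=1\text{ at the generic point of }D_j\}
\]
is infinite cyclic, generated by $-\hy_j$.

\begin{prop}\label{prop: demazure}
Every Demazure weave realizes its seed.
\end{prop}
\begin{proof}
Say that a rooted matching arc $a$ \emph{detects} a component $D$ of $X(\beta)\setminus T_\ww$ if $\ord_DM^\eta=\ip{a}{\eta}$ for all $\eta$ and $-X_a$ generates $U_D$. This does not depend on the choice of regular boundary decorations. Call $\ww$ \emph{good} if every component is detected.

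Merodromies are units on $T_\ww$. So a good weave satisfies (R1), and $X_{a_j}=\hy_j^{\,\epsilon_j}$ for some signs $\epsilon_j$. The matrices $b_{ij}$ and $\epsilon_jb_{ij}=\ip{a_i}{a_j}$ are both skew-symmetrizable, so $\epsilon_j$ is constant on connected components. Thus a Demazure weave is good if and only if it realizes its seed. We prove goodness using the rotation and deletion recursion of \cite{CGGLSS}.

\emph{Step 1: mutations.} Let Demazure weaves $\ww$ and $\ww'$ differ by a mutation at an edge $e$, corresponding to the index $k$. In the notation of Lemma \ref{lem: flip}, $T_{\ww'}\setminus T_\ww$ is the locus where flags $1$ and $3$ agree. By \eqref{eq: plucker}, we get $\{X_e=-1\}=\{\hy_k=-1\}$ in $T_{\ww'}$. Since $X_e$ is a unit on $T_{\ww'}$, it equals $\hy_k^{\,\pm1}$.

At the generic point of $D_k$, every edge of $\ww$ other than $e$ still separates distinct flags, and $p_{13}$ vanishes to order one. So $e$ detects $D_k$. If $\ww$ is good, we may therefore take $a_k=e$, and Lemma \ref{lem: A} shows that $\ww'$ is good. By (B2), it suffices to find one good weave for each $\beta$. The word for $\Delta$ at the bottom is immaterial, since the flags there are constant.

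\emph{Step 2: collars.} Suppose that, after equivalences, $\ww$ consists of a good Demazure weave $\ww'$ for a word $\beta'$ together with a collar. Suppose that the flags in the collar are regular, and in the required relative positions, over an open set $X^\circ\supset T_\ww$. Suppose also that restriction to $\partial\ww'$, followed by translation by a regular map $X^\circ\to G$, is the projection for an isomorphism
\[
(X^\circ,T_\ww)\cong(X(\beta'),T_{\ww'})\times\mathbb{G}_m^s.
\]
Then every component $D$ that meets $X^\circ$ is detected. Indeed, $D$ is the closure of some $D'\times\mathbb{G}_m^s$, and $U_D=U_{D'}$. The collar contributes only units to merodromies. So the arc that detects $D'$ also detects $D$.

This applies with $X^\circ=X(\beta)$ when $\beta$ and $\beta'$ differ by a braid move. It also applies to the rotation isomorphism $X(s_iu)\cong X(us_{i^*})$ of \cite{CGGLSS}, as follows. Write $\Delta=s_id$ with $d$ a ribbon. Choose $\ww$ to reduce $u$ first, either to $d$ or to $s_id$. To the left of $d$, the first edges of the top and bottom boundaries then form a U-turn in the first case, and meet at a trivalent vertex in the second. Push this U-turn or vertex through $d$, as in Lemma \ref{lem: transit}. The result is a Demazure weave for $us_{i^*}$ with a collar of braid vertices. This collar rewrites $s_i\Delta$ as $\Delta s_{i^*}$, which is how the rotation is defined.

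\emph{Step 3: induction on the length.} If $\beta$ is reduced, then $X(\beta)$ is a point. Otherwise, after braid moves and rotations, we may assume $\beta=s_is_iu$. Let $\ww$ begin by merging the first two letters, and let $X^\circ=\{B_0\neq B_2\}$. Forgetting $B_1$ identifies $X^\circ$ with $X(s_iu)\times\mathbb{G}_m$. By Step 2 and induction, every component that meets $X^\circ$ is detected.

If $\delta(u)\neq w_0$, then $X^\circ=X(\beta)$ and we are done. If $\delta(u)=w_0$, the complement of $X^\circ$ is the irreducible divisor $\mathbb{A}^1\times X(u)$. In this case, let the rest of $\ww$ reduce $u$ to a word beginning with $s_i$, and then merge once more. The first and last trivalent vertices are joined by an edge that separates $B_0$ from $B_2$. By Step 1, this edge detects the remaining divisor.
\end{proof}

\subsection{All Cluster Variables as Merodromies}
By (B2), having full monodromy does not depend on the choice of Demazure weave for $\beta$. It holds whenever $\beta=\beta_0s_{j_1}\cdots s_{j_n}$, where $\delta(\beta_0)=w_0$ and every color occurs among the $j_l$. Indeed, merging these last letters one at a time gives vertices with roots $s_{j_1}\cdots s_{j_{l-1}}\alpha_{j_l}$, and their reflections generate $W$. This covers all double Bott--Samelson cells of full support, where $\beta_0=\Delta$.

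\begin{thm}\label{thm: braid}
Let $\ww_0$ be a Demazure weave for $\beta$ with full monodromy. For every mutation sequence of its seed, there are weaves $\ww_1,\dots,\ww_l$ with the following properties.
\begin{enumerate}
\item Each $\ww_t$ is obtained from $\ww_{t-1}$ by equivalences and one mutation.
\item An open subset of $\cM(\ww_t)$ maps isomorphically onto a dense open subset of $X(\beta)$.
\item With the resulting flag configuration over $\mathbb{C}(X(\beta))$, the weave $\ww_t$ realizes the $t$th seed of the sequence.
\end{enumerate}
In particular, every cluster variable of $X(\beta)$ is, up to sign, the merodromy of a weighted cycle.
\end{thm}
\begin{proof}
Proposition \ref{prop: demazure} gives the case $t=0$. Equivalences and mutations preserve ampleness and full monodromy. So at each step Theorem \ref{thm: flex} makes the required arc $a_k$ a short I-cycle, and Lemma \ref{lem: A} applies.

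For (2), equivalences induce isomorphisms of $\cM$ over $X(\beta)$. A mutation identifies the open sets $\{X_{a_k}\neq-1\}$ in the two spaces. These contain the generic point of the chosen open subset, because $\hy_k$ is not constant.
\end{proof}

\subsection{Weave Mutations That Are Not Cluster Mutations}

\begin{thm}\label{thm: exotic}
In the setting of Theorem \ref{thm: braid}, let $k$ be a mutable index and let $n\in\mathbb{Z}$. There is a weave $\ww^{(n)}$, obtained from $\ww_0$ by equivalences and mutations and satisfying \textup{(2)}, whose merodromies generate, modulo constants, the group
\[
\Gamma_n=\big\langle\,x_k(1+\hy_k)^n,\ x_i\ (i\neq k)\,\big\rangle.
\]
The weaves $\ww^{(n)}$ lie in infinitely many equivalence classes. For $n\neq0,-1$, the group $\Gamma_n$ is not the group of monomials of any open torus in $X(\beta)$.
\end{thm}
\begin{proof}
Theorem \ref{thm: flex} applies to both $a_k$ and $-a_k$. By Lemma \ref{lem: flip}, mutating at $a_k$ and identifying by $\rho_+$ twists the bundle along $a_k$ by $(1+\hy_k)^{-1}$. Mutating at $-a_k$ and identifying by $\rho_-$ twists it along $a_k$ by $1+\hy_k$. Neither twist changes $X_{a_k}$, so we can iterate. By \eqref{eq: twist}, this produces $\ww^{(n)}$.

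The groups $\Gamma_n$ are pairwise distinct. Equivalences preserve flag moduli spaces and merodromies, and a flag moduli space has finitely many irreducible components. So each equivalence class contains $\ww^{(n)}$ for only finitely many $n$.

Finally, $x_k(1+\hy_k)^n$ has order $n+1$ along $D_k$. If $n\neq-1$, an open torus with monomial group $\Gamma_n$ must miss $D_k$, which is the zero set of $x_k$. Then $x_k$ is a unit on that torus. Hence $x_k\in\Gamma_n$, which forces $n=0$.
\end{proof}

\subsection{Triangulated Surfaces}
Take an ideal triangulation without self-folded triangles, and let $n\geq3$. Casals and Zaslow \cite{CZ} attach a weave of type $\mathrm{A}_{n-1}$ to its $n$-triangulation. The cycles of this weave are I-cycles and Y-shaped trees, and their cross-ratios and triple ratios are the mutable Fock--Goncharov coordinates \cite{FG}.

Each of these cycles becomes a short I-cycle after equivalences, so it defines a rooted matching arc. This arc lies in a disk made of one or two triangles. Such a disk has full monodromy, so the arc has a partner by Lemma \ref{lem: partner}. Each edge of the triangulation has word $\Delta$. Hence Theorem \ref{thm: realize} and Remark \ref{rmk: interior} apply, and every $Y$-seed in the Fock--Goncharov mutation class is carried by a weave. This contrasts with $n=2$, where the inner edge of a self-folded triangle cannot be flipped.

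\end{document}
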